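\documentclass[a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\numberwithin{equation}{section}

\theoremstyle{plain}
	\newtheorem{theorem}{Theorem}[section]
	\newtheorem{proposition}[theorem]{Proposition}
	\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
	\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
	\newtheorem{remark}[theorem]{Remark}

\title[Coexistence in a biofilm model]{Coexistence of any number of species on a single substrate in the Wanner--Gujer biofilm model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Transport and diffusion equations; free boundary problems; biofilms; competitive exclusion; delay equations}

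\begin{document}

\begin{abstract}
We study the Wanner--Gujer model of a biofilm, a free boundary problem in which transport equations for the volume fractions of several species are coupled with a diffusion equation for a substrate. Its steady states obey an exclusion principle due to Klapper and Szomolay. With one substrate and generic Monod kinetics, a solution which settles down retains at most two species. We prove that no such bound holds for the dynamics. For any number of species there are open sets of Monod parameters and of initial data for which all the species persist in a constant environment, and there is a time-periodic solution which contains all of them. The proof uses the characteristics to reduce the problem to a delay equation with slowly varying coefficients. These coefficients are then controlled by the moments of the oscillating substrate concentration at the base of the film.
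\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A biofilm is a layer of microorganisms which is attached to a surface and is fed by nutrients diffusing in from the surrounding liquid. In \cite{WG} Wanner and Gujer proposed a one-dimensional model for a biofilm made of several species. It has become a standard tool in environmental engineering; we refer to \cite{KD} for a survey. The purpose of this paper is to determine how many species the model can sustain on a single nutrient.

Let us describe the equations. The film occupies the interval $0\le z\le L(t)$, with its base at $z=0$. The volume fractions of the species are $f_0,\dots,f_n$, and $\sum_jf_j=1$. Species $j$ grows at the Monod rate
\begin{equation}\label{monod}
\mu_j(S)=\frac{m_jS}{K_j+S},
\end{equation}
where $S(z,t)$ is the concentration of the substrate. New biomass pushes the material above it towards the surface, with a velocity $u$ which is the same for all species. At the surface, biomass is detached at the rate $\lambda L^2$. The substrate diffuses much faster than the film grows, so its profile is quasi-steady. This gives
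\begin{equation}\label{system}
\begin{cases}
\partial_tf_j+\partial_z(uf_j)=\mu_j(S)f_j & (0\le j\le n)\\[2pt]
\partial_zu=\sum_{j}\mu_j(S)f_j, & u(0,t)=0\\[2pt]
\partial_{zz}S=\sum_{j}c_j\mu_j(S)f_j, & \partial_zS(0,t)=0,\quad S(L(t),t)=S_b\\[2pt]
L'=u(L,t)-\lambda L^2.
\end{cases}
\end{equation}
Here $S_b$ is the constant concentration in the liquid, and $c_j$ is inversely proportional to the yield of species $j$. We prescribe
\begin{equation}\label{IC}
L(0)=L_0,\qquad f_j(z,0)=f_j^0(z)\quad\text{for }0\le z\le L_0.
\end{equation}

Existence of solutions and steady states of such models are treated in \cite{PD,Sz,DF,DFLM}. For a single species, convergence to equilibrium and its stability have recently been studied in \cite{GW,NW}. The closest earlier work is that of Klapper and Szomolay \cite{KS}. They classified the steady states of a broad class of multispecies models by a stability condition at the base of the film. From this they derived an \emph{exclusion principle}, and they argued that some downward mobility of the cells is needed to escape it.

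For \eqref{system} the mechanism is easy to see. All material is eventually swept out, except for that at $z=0$. Hence species which coexist at equilibrium must have the same growth rate at the concentration $S(0)$. Three Monod curves do not in general meet at one positive concentration, so at most two species remain.

This argument says nothing about solutions which do not converge. In the chemostat that is no restriction, since with Monod kinetics and generic parameters all species but at most one die out \cite{Hsu}. As far as we know, it has not been decided whether the biofilm principle also restricts the dynamics, or even whether a solution of \eqref{system} can fail to converge. We prove that the principle fails for the dynamics, and that no other bound can replace it: \emph{any number of Monod species can coexist in \eqref{system}, for open sets of parameters and initial data.} No mobility, inhibition, second substrate or external forcing is involved.

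The reason is a delay created by the transport. Selection takes place near the base, while the substrate is consumed mainly in the upper part of the film, which the selected material reaches much later. In a suitable regime this feedback is described by a perturbation of Wright's equation \cite{Wr}, and the concentration at the base oscillates. The higher moments of the oscillation then regulate the additional species.

That a fluctuating resource can support several consumers goes back to Armstrong and McGehee \cite{AM}, and the interpretation of its moments as further resources is due to Levins \cite{Le}. The difficulty here is that the oscillation has to be produced by the film itself, while the kinetics are confined to the family \eqref{monod}. We have to prove that the moments respond independently to the abundances, and that the resulting feedback can be made stabilizing. For the second point we use nested principal minors, as in the stabilization theorem of Fisher and Fuller \cite{FF}.

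Section \ref{sec:main} contains the hypotheses and the statements. In Section \ref{sec:char} we use the characteristics to solve the initial value problem and to prove exclusion for convergent solutions. Section \ref{sec:limit} is devoted to the limiting delay equation. In Section \ref{sec:local} we choose the parameters and compare \eqref{system} with this equation on a bounded interval of a slow time. In Section \ref{sec:global} we obtain an invariant set for a return map and prove the main theorem. Appendix \ref{app} recalls the classical facts on delay equations which we need.

Two limitations should be pointed out. Our parameters lie in a very small open set, close to the threshold at which the base starves. Moreover one species fills most of the volume, and the others, although they drive the oscillation, are rare. Thus the theorem settles the question of principle, but it does not say how common oscillatory coexistence is at measured parameter values.

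\section{Problem statement and main results}\label{sec:main}

\subsection{Hypotheses on the data}
We always assume that:
\begin{itemize}
\item[$(H_1)$] $\mu_j$ is given by \eqref{monod}, and the $3n+5$ parameters $m_j,K_j,c_j$ $(0\le j\le n)$, $S_b$, $\lambda$ are positive;
\item[$(H_2)$] $L_0>0$, and the $f_j^0\in C([0,L_0])$ are positive with $\sum_jf_j^0=1$.
\end{itemize}

\begin{definition}\label{def:solution}
A solution of \eqref{system}-\eqref{IC} consists of a positive function $L\in C^1([0,\infty))$ and of continuous functions $f_j>0$, $u$, $S\ge0$ on $\{0\le z\le L(t)\}$ such that
\begin{itemize}
\item[$(i)$] $\sum_jf_j=1$ and \eqref{IC} holds;
\item[$(ii)$] the equations for $u$, $S$ and $L$ hold in the classical sense;
\item[$(iii)$] along every characteristic $Z'=u(Z,t)$ we have $\frac{d}{dt}f_j=(\mu_j(S)-\partial_zu)f_j$.
\end{itemize}
\end{definition}

By $(iii)$, along the characteristics
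\begin{equation}\label{ratio}
\frac{d}{dt}\log\frac{f_i}{f_j}=\mu_i(S)-\mu_j(S).
\end{equation}
We denote the concentration at the base by $\sigma(t):=S(0,t)$. The \emph{state} of the film is the pair $(X,L)\in C([0,1];\R^n)\times(0,\infty)$, where
$$
X_j(\zeta,t):=\log\frac{f_j(L(t)\zeta,t)}{f_0(L(t)\zeta,t)}\qquad(1\le j\le n).
$$
Initial data satisfying $(H_2)$ are in one-to-one correspondence with states.

\subsection{Main result}
The following two propositions set the stage. The second is a time-dependent form, for system \eqref{system}, of the principle of \cite{KS}.

\begin{proposition}\label{prop:wp}
Problem \eqref{system}-\eqref{IC} has a unique solution. Its state depends continuously on $t$ and on the initial state.
\end{proposition}

\begin{proposition}\label{prop:exclusion}
Suppose that no three of the points $(K_j,m_j)$ are collinear. If $\sigma(t)$ converges as $t\to\infty$, then all but at most two of the $f_j$ tend to zero exponentially, uniformly in $z$.
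\end{proposition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge2$. There exist a nonempty open set $\cP\subset(0,\infty)^{3n+5}$ of parameters, a nonempty open set $\cU\subset\Lip([0,1];\R^n)\times(0,\infty)$ of states, and a constant $c_*>0$ such that, for all parameters in $\cP$:
\begin{itemize}
\item[$(i)$] every solution with initial state in $\cU$ satisfies
$$
f_j(z,t)\ge c_*\qquad\text{for }0\le j\le n,\quad 0\le z\le L(t),\quad t\ge0;
$$
\item[$(ii)$] for these solutions $\limsup_{t\to\infty}\sigma(t)-\liminf_{t\to\infty}\sigma(t)\ge c_*$;
\item[$(iii)$] there is a time-periodic solution which satisfies the inequalities in $(i)$ and $(ii)$.
\end{itemize}
\end{theorem}

\begin{remark}
The hypothesis of Proposition \ref{prop:exclusion} holds on an open dense subset of $\cP$. For such parameters no steady state satisfies the bound in $(i)$. The coexistence in $(i)$ survives small changes of all the parameters and of the data. We do not claim that the periodic solution in $(iii)$ is unique or asymptotically stable.
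\end{remark}

\section{The characteristics}\label{sec:char}

The method of characteristics was applied to biofilm models in \cite{DF,DFLM}. We need global existence and continuous dependence, so we give a short proof. As in \cite{BFTT}, we pull the transported measures back along the characteristics and compare them against Lipschitz test functions.

\begin{proof}[Proof of Proposition \ref{prop:wp}]
We label the material by $y\in[0,2]$; the labels $y>1$ are fictitious. Let $g_j\in C([0,2])$ be positive, set
$$
Z(y):=\int_0^y\sum_jg_j,\qquad f_j(Z(y)):=\frac{g_j(y)}{Z'(y)},
$$
and let $0<L<Z(2)$. The $\mu_j$ are increasing, and $0$ and $S_b$ are a subsolution and a supersolution of the boundary value problem for $S$. Hence this problem has a unique nonnegative solution, which is nondecreasing in $z$. We extend it by $S_b$ for $z>L$. Then $S$ is Lipschitz continuous and
\begin{equation}\label{green}
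S(z)=S_b-\int_0^2\big(L-\max\{z,Z(y)\}\big)^+\sum_jc_j\mu_j\big(S(Z(y))\big)g_j(y)\,dy .
\end{equation}

We claim that $S$ depends on $(g,L)$ in a locally Lipschitz way, in the supremum norms. Let $\tilde S$ correspond to $(\tilde g,\tilde L)$. In formula \eqref{green} for $\tilde S$, replace $(\tilde g,\tilde Z,\tilde L)$ by $(g,Z,L)$. The integrand is Lipschitz continuous in these variables, so the resulting error $e(z)$ satisfies $\|e\|_\infty\le C(\|g-\tilde g\|_\infty+|L-\tilde L|)$. The function $w:=\tilde S-S-e$ vanishes for $z\ge L$ and solves
$$
w''=A(z)(w+e)\quad\text{in }(0,L),\qquad w'(0)=0,
$$
with $A>0$. By the maximum principle $|w|\le\|e\|_\infty$, and the claim follows.

Consequently
\begin{equation}\label{lagrange}
\partial_tg_j=\mu_j(S\circ Z)g_j,\qquad L'=\int_0^{Z^{-1}(L)}\sum_j\mu_j(S\circ Z)g_j\,dy-\lambda L^2
\end{equation}
is a differential equation with a locally Lipschitz right-hand side on an open subset of $C([0,2];\R^{n+1})\times\R$. We solve it with $g_j(y,0)=L_0f_j^0(L_0\min\{y,1\})$ and $L(0)=L_0$. The $g_j$ increase at most exponentially, $Z(2,t)-L(t)$ increases, and
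\begin{equation}\label{Lbound}
-\lambda L^2\le L'\le L\max_jm_j-\lambda L^2 .
\end{equation}
Hence the solution is global and depends continuously on the data.

The curves $t\mapsto Z(y,t)$ are the characteristics. A label which has left the film never returns, because $u(L,t)>L'$, and it has no influence on $S$ or $L$. Thus \eqref{lagrange} yields a solution in the sense of Definition \ref{def:solution}. Conversely, every solution arises in this way: put $g_j=f_j\,\partial_yZ$, and continue $g_j$ by $\partial_tg_j=\mu_j(S_b)g_j$ outside the film. Finally, $X_j(\zeta,t)$ is the value of $\log(g_j/g_0)$ at the label $Z^{-1}(L\zeta)$, which gives the continuity of the state.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exclusion}]
By \eqref{Lbound}, $L\le L^*$ for some constant $L^*$. Since $\partial_{zz}S\le k^2S$ with $k^2=\max_jc_jm_j/K_j$, we have $S\ge S_b/\cosh(kL^*)$. Therefore $\partial_zu\ge\mu_*>0$, and the backward characteristic from $(z,t)$ satisfies $Z(t')\le L^*e^{-\mu_*(t-t')}$. As $\partial_zS$ is bounded, \eqref{ratio} gives
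$$
\left|\log\frac{f_i(z,t)}{f_j(z,t)}-\int_0^t\big(\mu_i(\sigma)-\mu_j(\sigma)\big)\,dt'\right|\le C
$$
for all $z$ and $t$. If $\sigma\to\sigma_\infty$, then $\sigma_\infty>0$, and $f_i$ decays exponentially unless $\mu_i(\sigma_\infty)$ equals $\mu^*:=\max_j\mu_j(\sigma_\infty)$. In that case $(K_i,m_i)$ lies on the line $\sigma_\infty m=\mu^*(K+\sigma_\infty)$, which happens for at most two indices.
\end{proof}

\section{The limit equation}\label{sec:limit}

From now on $n\ge2$ is fixed, $s$ is a slow time and a dot stands for $d/ds$. We consider equations of the form
\begin{equation}\label{dde}
\dot q(s)=F(q(s-1)).
\end{equation}
The term \emph{stable} periodic solution is defined in Appendix \ref{app}. If $p$ is a periodic solution, we denote the mean over a period by $\mean{\cdot}$ and we call
$$
M_k:=\mean{\dot p^{\,k}}
$$
its moments. Notice that $M_1=0$.

Let $p$ be stable and replace $F$ by $F+\theta h$. By Proposition \ref{prop:A2}, $p$ can be continued in $\theta$, and
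$$
\Lambda_k(h):=\frac{dM_k}{d\theta}\Big|_{\theta=0}
$$
is linear in $h$ and bounded by a multiple of the maximum of $|h|$ on the range of $p$. We first show that the moments can be varied independently.

\begin{lemma}\label{lem:indep}
There are $\alpha>0$ and a stable periodic solution, with period close to $4$, of Wright's equation $\dot q(s)=\alpha(1-e^{q(s-1)})$ for which $\Lambda_2,\dots,\Lambda_n$ are linearly independent.
\end{lemma}

\begin{proof}
Let $\mathsf T_l$ be the Chebyshev polynomials, $\mathsf T_l(\cos\psi)=\cos l\psi$. For $a>0$ consider \eqref{dde} with
\begin{equation}\label{family}
F(q)=\beta(1-e^q)+a\sum_{l=2}^{n-1}\theta_l\,\mathsf T_l(q/a).
\end{equation}
We look for solutions $q(s)=aP(\omega s)$, where $P$ is $2\pi$-periodic and its first Fourier mode is $\cos\phi$. The equation becomes
\begin{equation}\label{scaled}
\omega P'(\phi)=\beta\,\frac{1-e^{aP(\phi-\omega)}}{a}+\sum_{l=2}^{n-1}\theta_l\,\mathsf T_l\big(P(\phi-\omega)\big).
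\end{equation}
The difference of the two sides is a $C^1$ function of $P\in C^1_{\rm per}$ and of the parameters, with values in $C_{\rm per}$, also at $a=0$. For $a=0$ and $\theta=0$ it vanishes at $P=\cos$, $\omega=\beta=\pi/2$. Its derivative with respect to $(P,\omega,\beta)$ at this point is
$$
(Q,\omega_1,\beta_1)\mapsto\tfrac\pi2\big(Q'(\phi)+Q(\phi-\tfrac\pi2)\big)-\omega_1\big(\sin\phi+\tfrac\pi2\cos\phi\big)+\beta_1\sin\phi,
$$
where $Q$ has no first mode. The first term is a Fredholm operator which multiplies $e^{il\phi}$ by $\frac\pi2(il+(-i)^l)$, and this factor is nonzero for $|l|\ne1$. The other two terms span the first mode. So the derivative is invertible, and \eqref{scaled} defines $P,\omega,\beta$ as $C^1$ functions of $(a,\theta)$ near $(0,0)$.

The moments of $q$ are $M_k=a^k\mean{(\omega P')^k}$. Consider the Jacobian matrix of $(M_2,\dots,M_n)$ with respect to $(a,\theta_2,\dots,\theta_{n-1})$ at $\theta=0$. Multiply its first column by $a$ and divide the row of $M_k$ by $ka^k$. As $a\to0$ the resulting matrix converges to
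\begin{equation}\label{limitmatrix}
\big(\mean{e_1^{\,k-1}e_l}\big)_{2\le k\le n,\ 1\le l\le n-1},
\end{equation}
where $e_1=\omega P'$ and $e_l=\partial_{\theta_l}(\omega P')$ for $l\ge2$, both evaluated at $(a,\theta)=(0,0)$.

Put $\psi=\phi-\pi/2$, so that $e_1=-\frac\pi2\cos\psi$. Differentiating \eqref{scaled} with respect to $\theta_l$ produces the forcing term $\cos l\psi$. Hence $\partial_{\theta_l}\omega=\partial_{\theta_l}\beta=0$ and
$$
e_l=\operatorname{Re}\big(\chi_le^{il\psi}\big),\qquad \chi_l=\frac{il}{il+(-i)^l}\qquad(l\ge2).
$$
Since $|\chi_l^{-1}-1|=1/l<1$, we have $\operatorname{Re}\chi_l>0$. The function $e_1^{\,k-1}$ is a trigonometric polynomial of degree $k-1$, so the entries of \eqref{limitmatrix} vanish for $l>k-1$. The diagonal entries are $\mean{e_1^2}>0$ and $(-\pi/4)^l\operatorname{Re}\chi_l\ne0$. Therefore the Jacobian matrix is invertible for small $a>0$.

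Fix such an $a$ and set $\alpha=\beta(a,0)$. By Proposition \ref{prop:A1} the solution with $\theta=0$ is stable if $a$ is small enough. The nonlinearities \eqref{family} lie in a fixed finite-dimensional space of smooth functions. By the chain rule, each column of the Jacobian matrix has the form $(\Lambda_k(h))_{k}$ for some smooth $h$, and the lemma follows.
\end{proof}

Given distinct numbers $b_1,\dots,b_n$, we set $\pi_k(b):=\prod_{i<k}(b-b_i)$. Given also $\alpha,\gamma_1,\dots,\gamma_n$ and an invertible matrix $U$, we define
\begin{equation}\label{F}
F(q,W):=\alpha-\sum_{j=1}^n\gamma_j\exp\Big[b_j\Big(q+\sum_{k=2}^nV_k\pi_k(b_j)\Big)\Big],\qquad V=U^{-1}W,
\end{equation}
for $W=(W_2,\dots,W_n)$. The variables $W_k$ will measure the relative abundances of the species. The next lemma says that the $k$-th moment opposes a displacement of $W_k$.

\begin{lemma}\label{lem:feedback}
There exist $\alpha>0$, distinct $b_j>0$, nonzero $\gamma_j$, and an upper triangular matrix $U$ with unit diagonal, such that:
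\begin{itemize}
\item[$(i)$] equation \eqref{dde} with $F=F(\cdot,0)$ has a stable periodic solution $p$, with period $T>3$ and $\dot p(0)>0$;
\item[$(ii)$] let $p_W$, $T_W$ be the continuation of $p$, $T$ to $F(\cdot,W)$, with $p_W(0)=p(0)$, and let $M_k(W)$ be its moments. There are positive constants $w_2,\dots,w_n,\kappa_0$ such that, for all small $\rho>0$,
\begin{equation}\label{drift}
\sgn(W_k)\big(M_k(W)-M_k(0)\big)\le-2\kappa_0\rho
\end{equation}
whenever $|W_l|\le\rho w_l$ for all $l$ and $|W_k|\ge\rho w_k/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha$ and $\Lambda_k$ be as in Lemma \ref{lem:indep}, and let $\varphi_k(b)$ be the value of $\Lambda_k$ on the function $q\mapsto e^{bq}$. By the Stone--Weierstrass theorem these exponentials, with $b>0$, span a dense subspace of the continuous functions on any compact interval. Hence the continuous functions $\varphi_2,\dots,\varphi_n$ are linearly independent on $(0,\infty)$.

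Set $b_1=1$ and $D_1=1$. We choose $b_2,\dots,b_n$ successively, distinct and positive, so that
$$
D_m:=\det\big(\varphi_k(b_l)\big)_{2\le k,l\le m}\ne0 .
$$
This is possible because, as a function of $b_m$, $D_m$ is a linear combination of $\varphi_2,\dots,\varphi_m$ in which $\varphi_m$ has the coefficient $D_{m-1}\ne0$.

Let $\gamma_1=\alpha$ and $\gamma_j=\pm\varsigma^j$ for $j\ge2$, with $\varsigma>0$ small. For $\varsigma=0$ we recover Wright's equation, so $(i)$ follows from Proposition \ref{prop:A2} after a translation in time.

Let $J_{kl}$ be the derivative of $M_k$ with respect to $V_l$ at $V=0$. The coefficient of $-e^{b_jq}$ in \eqref{F} has the derivative $\gamma_jb_j\pi_l(b_j)$ with respect to $V_l$. This vanishes for $j<l$, and $\gamma_j=o(\gamma_l)$ for $j>l$. Since the moments are $C^1$ functions of the coefficients,
$$
J_{kl}=-\gamma_lb_l\pi_l(b_l)\big(\varphi_k(b_l)+o(1)\big)\qquad\text{as }\varsigma\to0 .
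$$
The minors $\Delta_m:=\det(J_{kl})_{2\le k,l\le m}$, with $\Delta_1:=1$, therefore satisfy
$$
\frac{\Delta_m}{\Delta_{m-1}}=-\gamma_mb_m\pi_m(b_m)\Big(\frac{D_m}{D_{m-1}}+o(1)\Big).
$$
We choose the signs of the $\gamma_m$, and then $\varsigma$, so that all these ratios are negative. Gaussian elimination gives $J=BU$, where $U$ is upper triangular with unit diagonal and $B$ is lower triangular with $B_{kk}=\Delta_k/\Delta_{k-1}<0$. With this $U$,
$$
M_k(W)-M_k(0)=\sum_{l\le k}B_{kl}W_l+O(|W|^2).
$$
Finally we choose $w_2,\dots,w_n>0$ successively with $\sum_{l<k}|B_{kl}|w_l\le\frac14|B_{kk}|w_k$. The left-hand side of \eqref{drift} is then at most $-\frac14|B_{kk}|w_k\rho+O(\rho^2)$, and we may take $\kappa_0=\frac1{10}\min_k|B_{kk}|w_k$.
\end{proof}

\section{Local estimates}\label{sec:local}

We fix the objects given by Lemma \ref{lem:feedback}. Four more constants will be chosen, in this order: a number $R\ge1$, a large integer $N\ge3$, a small $\rho>0$ and a small $\eta>0$. Constants denoted by $C$ or $C_i$ depend only on the objects of Lemma \ref{lem:feedback}. The constants implied by $O(\cdot)$ may also depend on $R$, $N$ and $\rho$, but not on $\eta$. All estimates are uniform with respect to the parameters in $\cP$ and the initial states in $\cK$, two sets which we now define.

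\subsection*{The parameters}
We set
$$
\eps:=\eta^2,\qquad\delta:=e^{-1/\eps},\qquad s=\eps t,\qquad \frac1{E_j}:=\mean{\frac1{1-\eps b_j\dot p}}\quad(1\le j\le n).
$$
Since $\mean{\dot p}=0$, we have $E_j=1+O(\eps^2)$. The reference values of the parameters are
\begin{gather*}
\bar m_0=\bar c_0=\bar\lambda=1,\qquad\bar K_0=\delta^6,\qquad\bar S_b=\tfrac12+\delta^2(1+\eta\alpha),\\
\bar m_j=\frac{E_j}{1-\eta b_j},\qquad\bar K_j=\frac{\eta b_j\delta^2}{1-\eta b_j},\qquad\bar c_j=1+\tfrac12\sgn\gamma_j\qquad(1\le j\le n).
\end{gather*}
In particular $0<\bar m_j-1\le C\eta$ for $j\ge1$. We let $\cP$ be the set of parameter vectors all of whose entries differ from these values by less than $\delta^7$.

For parameters in $\cP$ and $\delta^2/2\le S\le1$, it follows from \eqref{monod} that
\begin{equation}\label{kin1}
|\mu_j(S)-\bar m_j|\le\frac{C\eta\delta^2}{S},\qquad0\le\mu_j'(S)\le\frac{C\eta\delta^2}{S^2}\qquad(0\le j\le n).
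\end{equation}
Moreover, if we write $\delta^2/S=1-\eta v$, then
\begin{equation}\label{kin2}
\mu_0(S)=1+O(\delta^4),\qquad\mu_j(S)=\frac{E_j}{1-\eps b_jv}+O(\delta^4)\qquad(1\le j\le n).
\end{equation}

\subsection*{The initial states}
Given a state $(X,L)$, we define the functions $\xi_j$ by
\begin{equation}\label{xi}
\frac{f_j}{f_0}=e^{X_j(\zeta)}=4|\gamma_j|\,\eta\delta^2\max\{\zeta,\delta\}^{\bar m_j-1}e^{\xi_j(\zeta)}\qquad(1\le j\le n).
\end{equation}
We put $x_j:=\xi_j(0)$ and define $q$, $V$ and $W=UV$ by Newton's interpolation formula
\begin{equation}\label{newton}
\frac{x_j}{b_jE_j}=q+\sum_{k=2}^nV_k\pi_k(b_j)\qquad(1\le j\le n).
\end{equation}
Thus $q=x_1/(b_1E_1)$, and $V_k$ is the divided difference of the left-hand side at the nodes $b_1,\dots,b_k$. The function
$$
d(\zeta):=1+\eps\log\max\{\zeta,\delta\}\in[0,1]
$$
is approximately the slow time which the material needs to travel from the layer $\{\zeta\le\delta\}$ to the height $\zeta$. Observe that
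\begin{equation}\label{dmean}
\int_0^1(1-d(\zeta))\,d\zeta\le\eps .
\end{equation}
We let $\cK$ be the set of states such that
\begin{itemize}
\item[$(K_1)$] $|L-1|\le\eta^{3/2}\delta^2$;
\item[$(K_2)$] each $X_j$ has Lipschitz constant at most $\sqrt\eta/\delta$;
\item[$(K_3)$] $|\xi_j(\zeta)-b_jp(-d(\zeta))|\le R\rho$ for all $j$ and $\zeta$;
\item[$(K_4)$] $|W_k|\le\rho w_k$ for $2\le k\le n$.
\end{itemize}
The set $\cK$ is convex and compact in $C([0,1];\R^n)\times\R$. The state with $L=1$ and $\xi_j=b_jE_jp(-d(\zeta))$ has $W=0$, and its Lipschitz constants are at most $C\eta/\delta$. Hence $\cK$ has a nonempty interior $\cU$ in $\Lip([0,1];\R^n)\times\R$.

\subsection*{Comparison with the limit equation}
Consider a solution with initial state in $\cK$. We regard $\xi_j,x_j,q,V,W$ as functions of $s$, we set $W^0:=W(0)$, and we define $v(s)$ by
$$
\delta^2/\sigma=1-\eta v .
$$
Let $H:=2+\max_jb_j\|p\|_\infty$, and let $[0,s_*]$ be the largest subinterval of $[0,NT+1]$ on which
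\begin{equation}\label{boot}
|\xi_j|\le H\quad(1\le j\le n),\qquad|L-1|\le2\eta^{3/2}\delta^2 .
\end{equation}
We assume $R\rho\le1$, so that $s_*>0$. The next three lemmas hold on $[0,s_*]$.

\begin{lemma}\label{lem:substrate}
Condition $(K_1)$ is preserved. Moreover
\begin{equation}\label{fields}
\partial_zu=1+O(\eta^2\delta^2),\qquad L'=O(\delta^2),\qquad S(L\zeta,t)\ge\tfrac14(\delta^2+\zeta^2),\qquad0\le\partial_zS\le2z,
\end{equation}
we have $\sigma\ge\delta^2/2$, and
\begin{equation}\label{v}
v(s)=\alpha-\sum_{j=1}^n\gamma_j\int_0^12(1-\zeta)e^{\xi_j(\zeta,s)}\,d\zeta+O(\sqrt\eta).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{xi} and \eqref{boot}, $f_j\le C\eta\delta^2$ for $j\ge1$. Hence $\partial_{zz}S\le1+C\eta\delta^2$. The identity
\begin{equation}\label{sigma}
\sigma=S_b-\int_0^L(L-z)\,\partial_{zz}S\,dz
\end{equation}
then gives $S\ge\sigma\ge\delta^2(1-C\eta)\ge\delta^2/2$. So \eqref{kin1} and \eqref{kin2} apply, and $\mu_j(S)=1+O(\eta)$. Substituting $f_0=1-\sum_{j\ge1}f_j$, we find
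$$
\partial_zu=1+O(\eta^2\delta^2),\qquad\partial_{zz}S=1+\tfrac12\sum_{j\ge1}\sgn(\gamma_j)f_j+O(\eta^2\delta^2).
$$
In particular $L'=L(1-L)+O(\eta^2\delta^2)$. This preserves $(K_1)$, and \eqref{fields} follows.

We now insert the formula for $\partial_{zz}S$ into \eqref{sigma} and use \eqref{xi}. The factor $\max\{\zeta,\delta\}^{\bar m_j-1}$ differs from $1$ by at most $C\eta|\log\zeta|$, and $L^2=1+O(\eta^{3/2}\delta^2)$. Therefore
$$
\frac{\sigma}{\delta^2}=1+\eta\Big(\alpha-\sum_{j=1}^n\gamma_j\int_0^12(1-\zeta)e^{\xi_j}\,d\zeta\Big)+O(\eta^{3/2}),
$$
which implies \eqref{v}.
\end{proof}

By \eqref{v}, $|v|\le C$. The next lemma shows that the $k$-th moment of $v$ acts on the time scale $\eps^{1-k}$. It is essential that the error in \eqref{slow} is small \emph{relative} to that scale.

\begin{lemma}\label{lem:base}
We have $|\dot x_j|\le C$, $\dot q=v+O(\eps)$, and
\begin{equation}\label{slow}
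\dot W_k=\eps^{k-1}\big(v^k-M_k(0)+O(\eps)\big)\qquad(2\le k\le n).
\end{equation}
\end{lemma}

\begin{proof}
The line $z=0$ is a characteristic. By \eqref{ratio}, \eqref{kin2} and the definition of $E_j$,
$$
\frac{\dot x_j}{b_jE_j}=\frac1{\eps b_j}\Big(\frac1{1-\eps b_jv}-\frac1{E_j}\Big)+O(\delta^3)
=\frac{v}{1-\eps b_jv}-\mean{\frac{\dot p}{1-\eps b_j\dot p}}+O(\delta^3).
$$
This gives the first two assertions. The divided difference of $b\mapsto v/(1-\eps bv)$ at $b_1,\dots,b_k$ equals
$$
\frac{\eps^{k-1}v^k}{\prod_{i\le k}(1-\eps b_iv)},
$$
and the same formula holds with $\dot p$ in place of $v$. Since the nodes do not depend on $\eta$ and $\delta^3=O(\eps^n)$, we obtain \eqref{slow} with $V_k$ in place of $W_k$. Finally, $W_k-V_k$ is a linear combination of the $V_l$ with $l>k$, whose derivatives are $O(\eps^k)$.
\end{proof}

As a consequence of \eqref{slow}, \eqref{newton} and $(K_4)$,
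\begin{equation}\label{xq}
W(s)=W^0+O(\eps),\qquad|x_j(s)-b_jq(s)|\le C\rho+O(\eps).
\end{equation}
We show next that the composition of the film records the history of its base.

\begin{lemma}\label{lem:profile}
Condition $(K_2)$ is preserved, and
\begin{align}
\xi_j(\zeta,s)&=x_j(s-d(\zeta))+O(\sqrt\eta)&&\text{if }s\ge d(\zeta),\label{prof1}\\
|\xi_j(\zeta,s)-b_jp(s-d(\zeta))|&\le R\rho+O(\sqrt\eta)&&\text{if }s<d(\zeta).\label{prof2}
\end{align}
\end{lemma}

\begin{proof}
In the variable $\zeta$ the characteristics solve $d\zeta/dt=\nu(\zeta,t):=(u(L\zeta,t)-\zeta L')/L$. By \eqref{fields}, $\nu(0,t)=0$ and $\partial_\zeta\nu=1+O(\delta^2)$. Since $t\le(NT+1)/\eps$, the backward characteristic from $(\zeta,t)$ satisfies
\begin{equation}\label{back}
|\zeta(t')-\zeta e^{t'-t}|\le\delta\,\zeta e^{t'-t}\qquad(0\le t'\le t).
\end{equation}
Also, the distance between two backward characteristics is reduced at least by the factor $e^{-(t-t')/2}$. Along each of them $dX_j/dt=\mu_j(S)-\mu_0(S)$. By \eqref{kin1} and \eqref{fields}, the $\zeta$-derivative of this expression is bounded by
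$$
\frac{C\eta\delta^2\zeta}{(\delta^2+\zeta^2)^2}\le\frac{C\eta}{\delta}.
$$
Hence the Lipschitz constant of $X_j(\cdot,t)$ is at most $e^{-t/2}\sqrt\eta/\delta+C(1-e^{-t/2})\eta/\delta\le\sqrt\eta/\delta$. This proves $(K_2)$, and also \eqref{prof1} for $\zeta\le\delta$.

Let $\zeta>\delta$ and $t':=\max\{0,t-\log(\zeta/\delta)\}$. By \eqref{back}, the characteristic stays above $\delta/2$ during $[t',t]$. By \eqref{kin1} and \eqref{fields}, along it
$$
\frac{dX_j}{dt}=\bar m_j-1+O\Big(\frac{\eta\delta^2}{\zeta^2}\Big).
$$
As $\nu\ge\zeta/2$, the time integral of $\delta^2/\zeta^2$ over this arc is at most $\int_{\delta/2}^\infty2\delta^2\zeta^{-3}d\zeta=4$. Using \eqref{back} and $(K_2)$ at time $t'$, we obtain
$$
X_j(\zeta,t)=X_j(\zeta e^{t'-t},t')+(\bar m_j-1)(t-t')+O(\sqrt\eta).
$$
Since $\zeta e^{t'-t}\ge\delta$, this means that $\xi_j(\zeta,s)=\xi_j(\zeta e^{t'-t},\eps t')+O(\sqrt\eta)$.

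If $s\ge d(\zeta)$, then $\zeta e^{t'-t}=\delta$ and $\eps t'=s-d(\zeta)$, so \eqref{prof1} follows from the case $\zeta=\delta$. Otherwise $t'=0$ and $d(\zeta e^{-t})=d(\zeta)-s$, so \eqref{prof2} follows from $(K_3)$.
\end{proof}

We can now close the estimates. Below, $\kappa$ is the exponent of Proposition \ref{prop:A2} for the family $F(\cdot,W)$.

\begin{proposition}\label{prop:shadow}
If $\rho$ and then $\eta$ are small enough, then $s_*=NT+1$. Moreover there is $\vartheta$, with $|\vartheta|\le CR\rho$, such that $\hat p(s):=p_{W^0}(s+\vartheta)$ satisfies
\begin{align}
|q(s)-\hat p(s)|&\le CR\rho\,e^{-\kappa s}+O(\sqrt\eta)&&(0\le s\le s_*),\label{sh1}\\
|v(s)-\dot{\hat p}(s)|&\le CR\rho\,e^{-\kappa s}+O(\sqrt\eta)&&(1\le s\le s_*),\label{sh2}\\
\int_0^{s_*}|v-\dot{\hat p}|\,ds&\le CR\rho+O(\sqrt\eta).\label{sh3}
\end{align}
\end{proposition}

\begin{proof}
Let first $s\le\min\{1,s_*\}$. The set $\{\zeta:d(\zeta)\le s\}$ has measure $e^{-(1-s)/\eps}$, and outside it \eqref{prof2} applies. Since $\dot p(s)=\alpha-\sum_j\gamma_je^{b_jp(s-1)}$, it follows from \eqref{v} and \eqref{dmean} that
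\begin{equation}\label{first}
|v(s)-\dot p(s)|\le CR\rho+Ce^{-(1-s)/\eps}+O(\sqrt\eta).
\end{equation}
By $(K_3)$ at $\zeta=0$ and Lemma \ref{lem:base}, we deduce that
\begin{equation}\label{firstq}
|q(s)-p(s)|\le CR\rho+O(\sqrt\eta).
\end{equation}
Then \eqref{xq} and Lemma \ref{lem:profile} give $|\xi_j|\le H-1$ for small $\rho$ and $\eta$. Together with $(K_1)$, this shows that $s_*>1$.

For $1\le s\le s_*$, formula \eqref{prof1} holds for all $\zeta$. By \eqref{v}, \eqref{dmean} and the bound on $\dot x_j$,
$$
v(s)=\alpha-\sum_j\gamma_je^{x_j(s-1)}+O(\sqrt\eta)=F\big(q(s-1),W^0\big)+O(\sqrt\eta),
$$
where the second equality follows from \eqref{F}, \eqref{newton} and \eqref{xq}. Let $\bar q$ solve $\dot{\bar q}(s)=F(\bar q(s-1),W^0)$ for $s\ge1$, with $\bar q=q$ on $[0,1]$. Since $\dot q=v+O(\eps)$, integration over successive unit intervals gives
$$
|q-\bar q|+|v-\dot{\bar q}|=O(\sqrt\eta)\qquad\text{on }[1,s_*].
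$$
By \eqref{firstq} and the smooth dependence of $p_W$ on $W$, we have $|\bar q-p_{W^0}|\le CR\rho$ on $[0,1]$ when $\eta$ is small. Proposition \ref{prop:A2}$(ii)$, applied to $\bar q$, provides $\vartheta$ and the estimates \eqref{sh1} and \eqref{sh2}. Estimate \eqref{sh3} follows from \eqref{sh2} and \eqref{first}, because $|\dot{\hat p}-\dot p|\le CR\rho$ on $[0,1]$.

Finally, \eqref{sh1}, \eqref{xq} and Lemma \ref{lem:profile} give $|\xi_j|\le H-1$ on all of $[0,s_*]$. So both inequalities in \eqref{boot} are strict at $s_*$, and therefore $s_*=NT+1$.
\end{proof}

\section{Global coexistence}\label{sec:global}

To pass to infinite time we show that the solution comes back to $\cK$ after about $N$ oscillations.

\begin{proposition}\label{prop:return}
The constants $R,N,\rho,\eta$ can be chosen so that, for all parameters in $\cP$, the following holds. Every solution with initial state in $\cK$ is again in $\cK$ at a slow time $s^\sharp\in[NT-1,NT+1]$, and $s^\sharp$ depends continuously on the initial state.
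\end{proposition}

\begin{proof}
By Lemmas \ref{lem:substrate} and \ref{lem:profile} and Proposition \ref{prop:shadow}, conditions $(K_1)$ and $(K_2)$ hold on $[0,NT+1]$. It remains to define $s^\sharp$ and to check $(K_3)$ and $(K_4)$.

\smallskip\noindent\emph{The return time.}
Fix $s_0\in(0,1]$ such that $\dot p\ge\frac34\dot p(0)$ on $[-2s_0,2s_0]$, and set $\bar s:=NT_{W^0}-\vartheta$. Then $\hat p(s)=p_{W^0}(s-\bar s)$ and $|\bar s-NT|\le C(N+R)\rho$. For small $\rho$ and $\eta$ we thus have $|\bar s-NT|\le s_0/2$ and, by \eqref{sh2},
$$
\dot q\ge\tfrac12\dot p(0)\qquad\text{on }I:=[NT-s_0,NT+s_0].
$$
Since $\hat p(\bar s)=p(0)$, it follows from \eqref{sh1} that there is a unique $s^\sharp\in I$ with $q(s^\sharp)=p(0)$, and that
\begin{equation}\label{time}
|s^\sharp-\bar s|\le CR\rho\,e^{-\kappa NT}+O(\sqrt\eta).
\end{equation}
As $q$ is strictly increasing on $I$, Proposition \ref{prop:wp} shows that $s^\sharp$ depends continuously on the initial state.

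\smallskip\noindent\emph{Condition $(K_3)$.}
We combine \eqref{prof1}, \eqref{xq}, \eqref{sh1} and \eqref{time} with the bound $|p_{W^0}-p|\le C\rho$ on $[-1,0]$. This gives
$$
|\xi_j(\zeta,s^\sharp)-b_jp(-d(\zeta))|\le C_1\rho+C_1R\rho\,e^{-\kappa NT}+O(\sqrt\eta),
$$
where $C_1$ does not depend on $R$, $N$ or $\rho$. We take $R:=C_1+2$ and require that
\begin{equation}\label{N1}
C_1Re^{-\kappa NT}\le1 .
\end{equation}
Then $(K_3)$ holds at $s^\sharp$ for small $\eta$.

\smallskip\noindent\emph{Condition $(K_4)$.}
The integral of $\dot{\hat p}^{\,k}-M_k(W^0)$ over $[0,NT_{W^0}]$ vanishes, and $|s^\sharp-NT_{W^0}|\le CR\rho+O(\sqrt\eta)$. Hence \eqref{slow} and \eqref{sh3} give
$$
\Big|\frac{W_k(s^\sharp)-W_k^0}{\eps^{k-1}}-s^\sharp\big(M_k(W^0)-M_k(0)\big)\Big|\le C_2R\rho+O(\sqrt\eta),
$$
where again $C_2$ does not depend on $R$, $N$ or $\rho$. We fix $N\ge3$ so that \eqref{N1} holds and $\kappa_0(NT-1)\ge C_2R$. Then we fix $\rho$ so small that \eqref{drift} and all the previous requirements hold.

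If $|W_k^0|\ge\rho w_k/2$, then by \eqref{drift}
$$
\sgn(W_k^0)\,\frac{W_k(s^\sharp)-W_k^0}{\eps^{k-1}}\le-\kappa_0\rho s^\sharp+O(\sqrt\eta)<0
$$
for small $\eta$. The increment of $W_k$ is $O(\eps)$, so $W_k$ keeps its sign and $|W_k(s^\sharp)|<|W_k^0|$. If instead $|W_k^0|<\rho w_k/2$, then $|W_k(s^\sharp)|\le\rho w_k/2+O(\eps)\le\rho w_k$. In both cases $(K_4)$ holds at $s^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix the constants as in Proposition \ref{prop:return}, and let $\cP$ and $\cU\subset\cK$ be the sets defined in Section \ref{sec:local}. The problem is autonomous, so Proposition \ref{prop:return} can be iterated. Each step lasts at least $NT-1$ units of slow time. Therefore a solution which starts in $\cK$ satisfies \eqref{boot} for all times. By \eqref{xi}, all the ratios $f_j/f_0$ are bounded above and below by positive constants. Since $\sum_jf_j=1$, this proves $(i)$.

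In each step the interval $[1,s^\sharp]$ contains a full period of $\hat p$. By \eqref{sh2}, if $\rho$ and $\eta$ were chosen small enough, $v$ takes in every step a value larger than $\frac12\max\dot p>0$ and a negative value. As $\sigma=\delta^2/(1-\eta v)$, we obtain $(ii)$.

Finally, consider the map which sends a state in $\cK$ to the state of the solution at the slow time $s^\sharp$. By Propositions \ref{prop:wp} and \ref{prop:return}, it is a continuous map of the compact convex set $\cK$ into itself. By Schauder's theorem it has a fixed point. By uniqueness, the corresponding solution is periodic in $t$, with period $s^\sharp/\eps$. It starts in $\cK$, so the estimates above apply to it, and $(iii)$ follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} R.~A. Armstrong and R.~McGehee, \emph{Coexistence of species competing for shared resources}, Theoret. Population Biol. \textbf{9} (1976), 317--328.

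\bibitem{BFTT} M.~Bertsch, B.~Franchi, M.~C. Tesi, and A.~Tosin, \emph{Well-posedness of a mathematical model for Alzheimer's disease}, SIAM J. Math. Anal. \textbf{50} (2018), 2362--2388.

\bibitem{CMP} S.-N. Chow and J.~Mallet-Paret, \emph{Integral averaging and bifurcation}, J. Differential Equations \textbf{26} (1977), 112--159.

\bibitem{DF} B.~D'Acunto and L.~Frunzo, \emph{Qualitative analysis and simulations of a free boundary problem for multispecies biofilm models}, Math. Comput. Modelling \textbf{53} (2011), 1596--1606.

\bibitem{DFLM} B.~D'Acunto, L.~Frunzo, V.~Luongo, and M.~R. Mattei, \emph{Invasion moving boundary problem for a biofilm reactor model}, arXiv:1711.03914.

\bibitem{DGVW} O.~Diekmann, S.~A. van Gils, S.~M. Verduyn Lunel, and H.-O. Walther, \emph{Delay equations: functional-, complex-, and nonlinear analysis}, Springer, New York, 1995.

\bibitem{FF} M.~E. Fisher and A.~T. Fuller, \emph{On the stabilization of matrices and the convergence of linear iterative processes}, Proc. Cambridge Philos. Soc. \textbf{54} (1958), 417--425.

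\bibitem{GW} P.~Guidotti and C.~Walker, \emph{Analysis of a one-dimensional biofilm model}, arXiv:2505.23545.

\bibitem{HVL} J.~K. Hale and S.~M. Verduyn Lunel, \emph{Introduction to functional differential equations}, Springer, New York, 1993.

\bibitem{Hsu} S.-B. Hsu, \emph{Limiting behavior for competing species}, SIAM J. Appl. Math. \textbf{34} (1978), 760--763.

\bibitem{KD} I.~Klapper and J.~Dockery, \emph{Mathematical description of microbial biofilms}, SIAM Rev. \textbf{52} (2010), 221--265.

\bibitem{KS} I.~Klapper and B.~Szomolay, \emph{An exclusion principle and the importance of mobility for a class of biofilm models}, Bull. Math. Biol. \textbf{73} (2011), 2213--2230.

\bibitem{Le} R.~Levins, \emph{Coexistence in a variable environment}, Amer. Naturalist \textbf{114} (1979), 765--783.

\bibitem{NW} K.~Nik and C.~Walker, \emph{Analysis of a biofilm model in a continuously stirred tank reactor with wall attachment}, arXiv:2603.10531.

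\bibitem{PD} L.~A. Pritchett and J.~D. Dockery, \emph{Steady state solutions of a one-dimensional biofilm model}, Math. Comput. Modelling \textbf{33} (2001), 255--263.

\bibitem{Sz} B.~Szomolay, \emph{Analysis of a moving boundary value problem arising in biofilm modelling}, Math. Methods Appl. Sci. \textbf{31} (2008), 1835--1859.

\bibitem{WG} O.~Wanner and W.~Gujer, \emph{A multispecies biofilm model}, Biotechnol. Bioeng. \textbf{28} (1986), 314--328.

\bibitem{Wr} E.~M. Wright, \emph{A non-linear difference-differential equation}, J. Reine Angew. Math. \textbf{194} (1955), 66--87.

\end{thebibliography}

\appendix

\section{Periodic solutions of delay equations}\label{app}

A nonconstant periodic solution of \eqref{dde} is called \emph{stable} if $1$ is an algebraically simple Floquet multiplier and all the other multipliers lie in the open unit disc.

The first result expresses that the first Hopf bifurcation of Wright's equation is nondegenerate and supercritical.

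\begin{proposition}[\cite{CMP}; see also \cite{DGVW}, Chapter X]\label{prop:A1}
There is $a_0>0$ with the following property. If $p$ is a nonconstant periodic solution of $\dot q(s)=\alpha(1-e^{q(s-1)})$ with period $T$, and if $|\alpha-\pi/2|$, $|T-4|$ and $\|p\|_\infty$ are less than $a_0$, then $p$ is stable.
\end{proposition}

The second result is the persistence of a stable periodic solution and its attractivity with asymptotic phase.

\begin{proposition}[\cite{HVL}, Chapter 10; \cite{DGVW}, Chapter XIV]\label{prop:A2}
Let $F\in C^\infty(\R\times\R^m)$, and let $p$ be a stable periodic solution of $\dot q(s)=F(q(s-1),0)$ with $\dot p(0)\ne0$. There are $r_0,\kappa,C>0$ such that, for $|\theta|\le r_0$, the equation
\begin{equation}\label{ddetheta}
\dot q(s)=F(q(s-1),\theta)
\end{equation}
has a stable periodic solution $p_\theta$, with period $T_\theta$, such that $p_0=p$ and $p_\theta(0)=p(0)$. Up to translation, it is the only periodic solution whose orbit and period are close to those of $p$. Moreover:
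\begin{itemize}
\item[$(i)$] $T_\theta$ and $p_\theta(s)$ are smooth functions of $(\theta,s)$. At $\theta=0$, the derivatives of $T_\theta$ and of $p_\theta|_{[-1,T_0]}$ with respect to $\theta_i$ are bounded linear functions, in the supremum norms, of the forcing term $\partial_{\theta_i}F(p(\cdot-1),0)$ of the variational equation.
\item[$(ii)$] If $q$ solves \eqref{ddetheta} for $s\ge1$ and $\ell:=\max_{[0,1]}|q-p_\theta|\le r_0$, then there is $\vartheta$ with $|\vartheta|\le C\ell$ such that
$$
|q(s)-p_\theta(s+\vartheta)|\le C\ell e^{-\kappa s}\quad(s\ge0),\qquad|\dot q(s)-\dot p_\theta(s+\vartheta)|\le C\ell e^{-\kappa s}\quad(s\ge1).
$$
\end{itemize}
\end{proposition}

\begin{remark}
The constants in $(ii)$ are uniform in $\theta$ because, in an equivalent norm, the Poincar\'e map of the section $\{q(0)=p(0)\}$ is a contraction uniformly for small $\theta$, and the return time is Lipschitz continuous. The estimate for $\dot q$ follows from that for $q$ and from the equation.
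\end{remark}

\end{document}
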